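\documentclass[11pt]{llncs}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\mst}{\operatorname{mst}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\List}{\mathcal{L}}

\begin{document}
\pagestyle{headings}
\mainmatter

\title{Spanning Tree Interdiction: Factor-Two Approximations for the Budget and Profit Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Factor-Two Approximations for Budget and Profit Interdiction}
\institute{}
\maketitle

\begin{abstract}
In spanning tree interdiction, an attacker pays to remove edges from a weighted graph in order to make its minimum spanning tree heavier. We address two questions: \emph{How cheaply can the weight of the tree be raised by a given amount, and by how much can it be raised on a given budget?} The best approximation ratio known for either question was $O(\log n)$~\cite{ORS25}. We give deterministic polynomial-time $2$-approximation algorithms for both. By known hardness results, no smaller constant is possible under the Small Set Expansion Hypothesis. As a consequence, the ratio $2+\epsilon$ recently obtained for maximizing the total weight of the tree~\cite{LWWY26} improves to exactly $2$.
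\end{abstract}

\section{Introduction}

In the \emph{minimum $k$-cut} problem, we wish to break a graph into $k$ components by removing edges of least total cost. Saran and Vazirani~\cite{SV95} gave a $2$-approximation algorithm, and Manurangsi~\cite{Ma18} showed that no smaller constant is possible under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS10}. The reverse problem, of creating as many components as possible on a fixed budget, also has a $2$-approximation~\cite{EKLN07}.

Both problems have natural extensions to spanning trees. We are given a connected multigraph $G=(V,E)$ with $n\geq 2$ vertices and $m$ edges, in which each edge $e$ has a rational \emph{weight} $w_e\geq 0$ and a rational removal \emph{cost} $c_e\geq 0$. Let $\mst(G)$ be the weight of a minimum spanning tree, with the value $\infty$ for a disconnected graph. The \emph{profit} of a set $R\subseteq E$ is
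\[ p(R)=\mst(G-R)-\mst(G). \]
In the \emph{budget problem}, we are given a target $\Delta$ and minimize $c(R)$ subject to $p(R)\geq\Delta$. In the \emph{profit problem}, we are given a budget $B\geq 0$ and maximize $p(R)$ subject to $c(R)\leq B$. To recover the two cut problems, give all edges weight $0$ and add a spanning tree of prohibitively costly edges of weight $1$.

Most earlier work concerns a third objective, namely maximizing the \emph{total} weight $\mst(G-R)$ subject to $c(R)\leq B$. This problem is NP-hard~\cite{LC93}. Frederickson and Solis-Oba~\cite{FS99} gave a logarithmic approximation, Zenklusen~\cite{Ze15} obtained the ratio $14$, and Linhares and Swamy~\cite{LS17} reduced it to $4$. Very recently, Luo et al.~\cite{LWWY26} reached $2+\epsilon$ with a running time whose exponent is $O(1/\epsilon)$. They asked whether the ratio $2$ can be attained, and whether $\epsilon$ can be removed from the exponent.

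Guarantees for the total weight do not carry over to the profit. If no affordable set doubles the weight of the tree, then removing nothing is already a $2$-approximation. Neither do they carry over to the budget problem, where the target has to be met in full. Ostrovsky, Rabani and Siman Tov pointed out these difficulties and proved the following by a greedy method.

\begin{theorem}[\cite{ORS25}]
The budget problem and the profit problem have polynomial-time $O(\log n)$-approximation algorithms.
\end{theorem}

\subsection{Approximating the increase}

To our knowledge, no constant ratio was known for either problem. We show that both can be approximated as well as the cut problems that they contain.

\begin{theorem}\label{thm:main}
There are deterministic polynomial-time algorithms that compute
\begin{enumerate}[(i)]
\item for the budget problem, a set of profit at least $\Delta$ whose cost is at most twice the optimum;
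\item for the profit problem, a set of cost at most $B$ whose profit is at least half the optimum.
\end{enumerate}
\end{theorem}

Adding $\mst(G)$ to the profit can only improve the ratio in (ii). Hence we also obtain a polynomial-time $2$-approximation for the total weight, which answers both questions of Luo et al. Assuming SSEH and $\mathrm{P}\neq\mathrm{NP}$, the constant $2$ cannot be lowered in either part of the theorem. For (i) this follows from the hardness of minimum $k$-cut~\cite{Ma18}. For (ii) it follows from the corresponding hardness of the total weight, which Luo et al.~\cite{LWWY26} derive from a result of Aissi et al.~\cite{AACR22}. We note that the degree of our polynomial is a very large constant.

Our starting point is the method that K\"onemann, Larson and Steiner~\cite{KLS12} used to find blocking sets in network bargaining games. Their linear program is integral apart from a single budget constraint, so each extreme point mixes just two integral solutions. They show that the troublesome extreme points have the structure of a tree, round them directly, and charge the result to the multiplier of the budget constraint. Spanning tree interdiction has such two-point solutions as well~\cite{Ze15}, and Linhares and Swamy~\cite{LS17} round them on a tree of components. That rounding loses a factor of $2$ and, in addition, the largest relevant edge weight. The latter can be far larger than the profit.

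We first show that the additive loss can be bounded by a different quantity, the \emph{delay}. Think of weights as the times at which edges appear. The delay is then the longest time by which further removals can postpone the moment when two vertices become connected. If the delay is small compared with the slack in the relaxation, rounding gives a $2$-approximation outright. Otherwise, we look at a pair of vertices attaining the delay. Either the optimum connects this pair earlier, and we may tighten the relaxation, or the optimum contains a cut that separates the pair and belongs to a short, computable list. We finally prove that the second case occurs only a constant number of times.

The idea of paying for a rounding loss by guessing cuts of the optimum is due, for this problem, to Luo et al.~\cite{LWWY26}. They guess at most two cuts and cap all weights at one common threshold, whereas we maintain a separate threshold for every pair of vertices. Listing cuts through tree packings goes back to Karger~\cite{Ka00} (see also \cite{Th08,CQX20}). Cong and Tian~\cite{CT26} use a Lagrange multiplier to list the relevant cuts in connectivity interdiction.

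\section{Finding interdiction sets by rounding}

We assume that $G$ has no loops and that all costs are positive. Edges of cost zero can be removed at the outset without harming either guarantee. Fix an optimal solution $R^*$ of the problem at hand; it is used only in the analysis. If $G-R^*$ is disconnected, then a minimum cut of $G$ with respect to $c$ is optimal. Our algorithm always considers such a cut, and so we assume that $G-R^*$ is connected.

Let $0=t_0<t_1<\dots<t_h$ be the distinct numbers among $0$ and the edge weights. We call them \emph{levels}. For an edge set $A$ and a \emph{time} $t\geq 0$, let $A[t]$ be the set of edges of $A$ of weight at most $t$. Let $\kappa(A)$ be the number of components of $(V,A)$.

We work with a slightly more general problem. An \emph{instance} is a pair $(Z,H)$. Here $Z\subseteq E$ is a set of edges that must be removed, and $H$ is a set of additional edges, called \emph{links}, that cannot be removed. The weight of each link is a level, and $(V,H)$ is connected. For $R\subseteq E$, let $f(R)$ be the weight of a minimum spanning tree of $(E\setminus R)\cup H$. Kruskal's algorithm shows that
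\begin{equation}\label{eq:f}
 f(R)=\int_0^{t_h}\Bigl(\kappa\bigl((E[t]\setminus R)\cup H[t]\bigr)-1\Bigr)\,dt.
\end{equation}
Thus $f$ is non-decreasing and supermodular (cf.~\cite{Ze15}), and $f(R)\leq\mst(G-R)$. The \emph{meeting time} $d_R(u,v)$ is the least $t\geq 0$ such that $u$ and $v$ are connected in $(E[t]\setminus R)\cup H[t]$. It is always a level. In particular, $d_E(u,v)$ is the time at which the links alone connect $u$ and $v$. Adding links never increases $f$ or a meeting time. A version of the next observation appears in~\cite{ORS25}.

\begin{lemma}\label{lem:meet}
If $R\subseteq R'\subseteq E$, then $0\leq d_{R'}(u,v)-d_R(u,v)\leq f(R')-f(R)$ for all $u,v\in V$.
\end{lemma}
\begin{proof}
At every time, the components left by $R'$ refine those left by $R$. The refinement is proper whenever $d_R(u,v)\leq t<d_{R'}(u,v)$. Now apply \eqref{eq:f}. \qed
\end{proof}

An instance is \emph{valid} if $Z\subseteq R^*$ and the ends of each link of weight $t$ are connected in $E[t]\setminus R^*$. In a valid instance, the links do not change any component of $E[t]\setminus R$ when $R\subseteq R^*$. Therefore
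\begin{equation}\label{eq:valid}
 \text{for $R\subseteq R^*$, we have $f(R)=\mst(G-R)$, and $d_R$ is the same in all valid instances.}
\end{equation}
We abbreviate $f^*=\mst(G-R^*)$ and $c^*=c(R^*)$. For the budget problem we also write $M=\mst(G)+\Delta$.

\subsection{Two-point solutions and their structure}\label{sec:structure}

Both problems have one side constraint. Moving it into the objective gives, for $\lambda>0$,
\begin{equation}\label{lp:L}
 \max\{f(R)-\lambda c(R)\,:\,Z\subseteq R\subseteq E\}.\tag{L$_\lambda$}
\end{equation}
This is a submodular minimization problem and can be solved in polynomial time~\cite{GLS88}. The following fact is standard (cf.~\cite{Ze15,LS17}).

\begin{lemma}\label{lem:chain}
In polynomial time we can find sets $Z=R_0\subsetneq R_1\subsetneq\dots\subsetneq R_r$ with $f(R_r)=f(E)$, and numbers $\lambda_1,\dots,\lambda_r>0$, such that $R_{j-1}$ and $R_j$ are both optimal for \eqref{lp:L} at $\lambda=\lambda_j$.
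\end{lemma}
\begin{proof}
While $f(R_{j-1})<f(E)$, choose $R_j\supsetneq R_{j-1}$ to maximize $(f(R_j)-f(R_{j-1}))/c(R_j\setminus R_{j-1})$, and let $\lambda_j$ be this ratio. Binary search with submodular minimization finds such a set. Put $\phi=f-\lambda_jc$. Then $\phi(R_j)=\phi(R_{j-1})\geq\phi(R)$ for all $R\supseteq R_{j-1}$, which proves the claim for $j=1$.

For $j>1$, the set $R_{j-1}$ is optimal at $\lambda_{j-1}$ by induction, and so $\lambda_j\leq\lambda_{j-1}$. Lowering the multiplier favours larger sets, and hence $\phi(R\cap R_{j-1})\leq\phi(R_{j-1})$ for all $R\supseteq Z$. Supermodularity now gives $\phi(R)\leq\phi(R\cup R_{j-1})\leq\phi(R_{j-1})$. \qed
\end{proof}

We locate the side constraint in this chain as follows.
\begin{description}
\item[Budget problem.] If $f(E)<M$, the instance is \emph{discarded}. If $f(Z)\geq M$, it is \emph{settled}, and its \emph{candidate} is $Z$. Otherwise choose $j$ with $f(R_{j-1})<M\leq f(R_j)$.
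\item[Profit problem.] If $c(Z)>B$, the instance is \emph{discarded}. If $c(R_r)\leq B$, it is \emph{settled}, and its \emph{candidate} is $R_r$. Otherwise choose $j$ with $c(R_{j-1})\leq B<c(R_j)$.
\end{description}
A valid instance is never discarded, and if it is settled then its candidate is optimal. An instance that is neither discarded nor settled is \emph{open}. For an open instance we put $X=R_{j-1}$, $Y=R_j$ and $\lambda=\lambda_j$. A convex combination of $X$ and $Y$ meets the side constraint with equality, and this is the two-point solution that we will round. We define the \emph{delay} of the instance as
\begin{equation}\label{eq:W}
 W=\max_{u,v\in V}\bigl(d_E(u,v)-d_X(u,v)\bigr).
\end{equation}
Since $f(X)<f(Y)\leq f(E)$, we have $W>0$.

For the remainder of this subsection, scale the costs so that $\lambda=1$. Let $D=Y\setminus X$, and let $g(Q)=f(X\cup Q)-f(X)$ for $Q\subseteq D$. The optimality of $X$ and $Y$ says that
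\begin{equation}\label{eq:g}
 g(Q)\leq c(Q)\quad\text{for all $Q\subseteq D$,}\qquad\text{and}\qquad g(D)=c(D).
\end{equation}
The \emph{blocks} at time $t$ are the components of $(E[t]\setminus X)\cup H[t]$, and the \emph{pieces} at time $t$ are the components of $(E[t]\setminus Y)\cup H[t]$. Each block is a union of pieces. Conversely, $d_Y\leq d_E\leq d_X+W$ implies that
\begin{equation}\label{eq:delay}
 \text{each block at time $t$ is contained in one piece at time $t+W$.}
\end{equation}

As in~\cite{LS17}, we arrange the pieces in a rooted forest $\T$. It has a node $(P,i)$ for each $0\leq i<h$ and each piece $P$ at time $t_i$. This node represents $P$ during the interval $[t_i,t_{i+1})$, and its children are the nodes $(P',i-1)$ with $P'\subseteq P$. For a node $\nu=(P,i)$, define
\[
 \beta(\nu)=\sum_{e\in D:\,w_e=t_i}c_e\,|e\cap P|,\qquad
 I(\nu)=\{e\in D[t_i]\,:\,\text{both ends of $e$ are in $P$}\}.
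\]
Note that $\beta(\T)\leq 2c(D)$. Call $\nu$ \emph{heavy} if $c(I(\nu))\geq 2W$. All ancestors of a heavy node are heavy. Let $\nu_1,\dots,\nu_k$ be the heavy nodes without a heavy child. None of them is an ancestor of another, so their pieces are pairwise disjoint. The sets $I(\nu_j)$ are then disjoint too, and
\begin{equation}\label{eq:k}
 2kW\leq c(D).
\end{equation}
Choose one vertex, called a \emph{terminal}, from the piece of each $\nu_j$. \emph{Mark} every node whose piece contains a terminal; this includes all heavy nodes. In addition, for each $i<h$ and each block at time $t_i$ that contains no terminal, mark the node of one of its pieces. Every block now has a marked piece. We set $\alpha(P,i)=t_{i+1}-t_i$ if $(P,i)$ is unmarked, and $\alpha(P,i)=0$ otherwise.

A set $\Sel$ of nodes is \emph{downward closed} if it contains the children of all its members. For such a set, let $Q(\Sel)$ consist of the edges $e\in D$ that have an end in $P$ for some $(P,i)\in\Sel$ with $t_i=w_e$.

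\begin{lemma}\label{lem:structure}
The forest $\T$ has the following properties.
\begin{enumerate}[(a)]
\item $\alpha(\T)\geq c(D)-kW$.
\item Every root-leaf path has $\alpha$-value at most $3W$.
\item If $\Sel$ is downward closed and contains $q$ of the nodes $\nu_1,\dots,\nu_k$, then $g(Q(\Sel))\geq\alpha(\Sel)$ and $c(Q(\Sel))\leq\beta(\Sel)-2qW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu(t)$ and $\mu'(t)$ be the numbers of pieces and of blocks at time $t$ that contain a terminal. The number of marked pieces at time $t$ exceeds the number of blocks by $\mu(t)-\mu'(t)$, and \eqref{eq:delay} gives $\mu'(t)\geq\mu(t+W)$. By \eqref{eq:f}, $g(D)$ is the integral of the number of pieces minus the number of blocks. Hence
\[
 g(D)-\alpha(\T)\leq\int_0^{t_h}\bigl(\mu(t)-\mu(t+W)\bigr)\,dt\leq\int_0^W\mu(t)\,dt\leq kW.
\]
Together with \eqref{eq:g}, this proves (a).

For (b), we may assume that the path has an unmarked node. Let $\nu=(P,i)$ be the highest one, and note that $\nu$ is not heavy. The $\alpha$-value of the path is the measure of the times $t<t_{i+1}$ at which its node is unmarked. The times $t\geq t_{i+1}-W$ contribute at most $W$. Consider such a time $t<t_{i+1}-W$, and let $C$ be the block containing the path's piece at time $t$. This block also has a marked piece, so it has at least two pieces. By \eqref{eq:delay}, $C$ lies in one piece at time $t+W<t_{i+1}$. As $C$ meets $P$, it follows that $C\subseteq P$. All edges of $D[t]$ inside $C$ therefore belong to $I(\nu)$, and removing $I(\nu)$ splits $C$. By \eqref{eq:f} and \eqref{eq:g}, these times have measure at most $g(I(\nu))\leq c(I(\nu))<2W$.

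For (c), let $(P,i)\in\Sel$. An edge $e$ of $(E[t_i]\setminus X)\cup H[t_i]$ that leaves $P$ must be in $D$. Its end in $P$ lies in a piece at time $w_e$, whose node is $(P,i)$ or a descendant of it. Thus $e\in Q(\Sel)$, and $P$ is a component at time $t_i$ once $X\cup Q(\Sel)$ is removed. A block with $j$ unmarked pieces in $\Sel$ also has a marked piece, and so falls into at least $j+1$ components. This gives $g(Q(\Sel))\geq\alpha(\Sel)$. Finally, $\beta(\Sel)$ counts each edge of $Q(\Sel)$ at least once, and it counts each edge of $I(\nu_j)$ twice if $\nu_j\in\Sel$. The cost bound follows since the sets $I(\nu_j)$ are disjoint and cost at least $2W$ each. \qed
\end{proof}

\subsection{Rounding via tree knapsack}

Parts (a) and (c) of Lemma~\ref{lem:structure} balance each other. Each terminal loses $W$ in value, but it saves $2W$ in cost because some edges were counted twice. To exploit this we use the tree knapsack rounding of Linhares and Swamy, in the following form.

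\begin{lemma}[\cite{LS17}]\label{lem:knap}
Let $\F$ be a rooted forest with non-negative node values $\alpha$ and $\beta'$, in which every root-leaf path has $\alpha$-value at most $A\geq 0$. Given $\theta\in[0,1]$, we can efficiently find a downward closed set $\Sel$ with $\beta'(\Sel)\leq\theta\beta'(\F)$ and $\alpha(\Sel)\geq\theta\alpha(\F)-A$. All trees of $\F$ but at most one are contained in $\Sel$ or disjoint from it.
\end{lemma}
\begin{proof}
Treat the trees as items of a fractional knapsack problem with capacity $\theta\beta'(\F)$. Taking a $\theta$-fraction of each item is feasible. Hence an optimal extreme point has value at least $\theta\alpha(\F)$, and it has at most one fractional item. Put all fully chosen trees into $\Sel$. If a tree $T$ with root $\rho$ is chosen to the fractional extent $\theta'$, recurse on $T-\rho$ with $\theta'$ and the path bound $A-\alpha(\rho)$. By induction on the height, this uses capacity at most $\theta'\beta'(T)$ and yields value at least $\theta'(\alpha(T)-\alpha(\rho))-(A-\alpha(\rho))\geq\theta'\alpha(T)-A$. \qed
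\end{proof}

\begin{lemma}\label{lem:round}
Given an open instance and $0\leq x\leq c(Y\setminus X)$, we can efficiently find $Q\subseteq Y\setminus X$ with
\[ c(Q)\leq x\qquad\text{and}\qquad f(X\cup Q)\geq f(X)+\frac{\lambda x}{2}-4W. \]
\end{lemma}
\begin{proof}
Scale the costs and $x$ so that $\lambda=1$. If $x<2W$, take $Q=\emptyset$. Otherwise, obtain $\F$ from $\T$ by deleting all heavy nodes other than $\nu_1,\dots,\nu_k$. The deleted nodes have $\alpha$-value zero, and a downward closed set of $\F$ is also downward closed in $\T$.

Each $\nu_j$ is the root of a tree $\F_j$ of $\F$, and $\beta(\F_j)\geq 2c(I(\nu_j))>2W$. On each $\F_j$, multiply $\beta$ by the constant that lowers its total by exactly $2W$. Leave $\beta$ unchanged on the other trees, and call the result $\beta'$. Let $\gamma=c(D)-kW$. Then
\[ \alpha(\F)\geq\gamma,\qquad \beta'(\F)\leq 2\gamma,\qquad 2\gamma\geq c(D)\geq x, \]
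by Lemma~\ref{lem:structure}(a) and \eqref{eq:k}. Apply Lemma~\ref{lem:knap} with $\theta=(x-2W)/(2\gamma)$ and $A=3W$, and let $Q=Q(\Sel)$.

Suppose that $\Sel$ contains $q$ of the trees $\F_j$. It meets at most one more of them, so $\beta(\Sel)\leq\beta'(\Sel)+2(q+1)W$. Lemma~\ref{lem:structure}(c) now gives $c(Q)\leq\beta'(\Sel)+2W\leq x$ and $g(Q)\geq\theta\gamma-3W=x/2-4W$. \qed
\end{proof}

We can now define the \emph{candidate} of an open instance. For the profit problem, it is $X\cup Q$, where $Q$ is given by Lemma~\ref{lem:round} for $x=B-c(X)$. For the budget problem, let $x=2(M-f(X)+4W)/\lambda$. The candidate is $Y$ if $x>c(Y\setminus X)$, and $X\cup Q$ otherwise. In all cases the candidate costs at most $c(X)+x$. Since $\mst(G-R)\geq f(R)$, it is feasible for the original problem, even if the instance is not valid.

Call a valid open instance \emph{good} if its candidate is a $2$-approximation, and \emph{bad} otherwise. The \emph{gap} of a valid open instance is
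\begin{equation}\label{eq:gap}
 \Gamma=\bigl(f(X)-\lambda c(X)\bigr)-\bigl(f^*-\lambda c^*\bigr).
\end{equation}
It is non-negative because $R^*$ is feasible for \eqref{lp:L} and $f(R^*)=f^*$.

\begin{lemma}\label{lem:bad}
A bad instance satisfies
\begin{align}
 \lambda c(X)+2\Gamma&<8W &&\text{in the budget problem,}\label{eq:badB}\\
 f(X)-\mst(G)+\Gamma&<8W &&\text{in the profit problem.}\label{eq:badP}
\end{align}
In both problems, $\Gamma<8W$.
\end{lemma}
\begin{proof}
In the budget problem, $M-f(X)\leq f^*-f(X)=\lambda(c^*-c(X))-\Gamma$. The candidate thus costs at most
\[ c(X)+x\leq 2c^*-\frac{\lambda c(X)+2\Gamma-8W}{\lambda}, \]
and \eqref{eq:badB} follows. In the profit problem, $\lambda x\geq\lambda(c^*-c(X))=f^*-f(X)+\Gamma$. The candidate thus has profit at least
\[ f(X)-\mst(G)+\frac{\lambda x}{2}-4W\geq\frac{p(R^*)}{2}+\frac{f(X)-\mst(G)+\Gamma-8W}{2}, \]
and \eqref{eq:badP} follows. The last claim uses $f(X)\geq f(\emptyset)=\mst(G)$. \qed
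\end{proof}

\section{From rounding to a factor of two}

It remains to deal with bad instances. By Lemma~\ref{lem:bad}, $R^*$ is nearly optimal for \eqref{lp:L} in such an instance. We use the dual of \eqref{lp:L} to turn this into information about the edges of $R^*$.

\subsection{From a small gap to a short list of cuts}

We need three theorems of Edmonds (see \cite[Chapters 40 and 44]{Sc03}). For a non-decreasing submodular function $r$ on a ground set $U$ with $r(\emptyset)=0$, let $P(r)=\{y\geq 0: y(A)\leq r(A)\text{ for all }A\subseteq U\}$. First, for every vector $z\geq 0$,
\begin{equation}\label{eq:edmonds}
 \max\{y(U)\,:\,y\in P(r),\ y\leq z\}=\min_{A\subseteq U}\bigl(r(U\setminus A)+z(A)\bigr).
\end{equation}
Second, $P(r+r')=P(r)+P(r')$ for two such functions. Third, if $r$ is the rank function of a matroid, then $P(r)$ is the convex hull of its independent sets.

\begin{lemma}\label{lem:dual}
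Given an open instance, we can efficiently compute, for each $i<h$, a probability distribution on at most $m+1$ subsets of $E[t_i]\setminus Z$, each of which is a forest after $H[t_i]$ is contracted. These distributions have the following property. For $t\in[t_i,t_{i+1})$, let $F_t$ be drawn from the $i$th distribution, and put
\[ \xi_t=\kappa\bigl(H[t]\cup(F_t\setminus R^*)\bigr)-\kappa\bigl(E[t]\setminus R^*\bigr). \]
If the instance is valid, then $\xi_t\geq 0$ and $\int_0^{t_h}\Ex[\xi_t]\,dt\leq\Gamma$.
\end{lemma}
\begin{proof}
On $U=E\setminus Z$, consider the matroid rank functions $r_i(A)=\kappa(H[t_i])-\kappa(H[t_i]\cup A[t_i])$, and let $r=\sum_{i<h}(t_{i+1}-t_i)r_i$. By \eqref{eq:f}, $f(R)=f(E)-r(E\setminus R)$ for all $R\supseteq Z$. Apply \eqref{eq:edmonds} with $z=\lambda c$. Since $X$ is optimal for \eqref{lp:L}, we obtain points $y^i\in P(r_i)$ such that $y=\sum_{i<h}(t_{i+1}-t_i)y^i$ satisfies
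\[ y\leq\lambda c\qquad\text{and}\qquad y(U)=f(E)-f(X)+\lambda c(X\setminus Z). \]
The ellipsoid method finds such points in polynomial time, and it writes each $y^i$ as a convex combination of at most $m+1$ independent sets~\cite{GLS88}. These combinations are our distributions.

Suppose that the instance is valid. Then each edge of $H[t]\cup(F_t\setminus R^*)$ lies within a component of $E[t]\setminus R^*$, and so $\xi_t\geq 0$. By independence, $\kappa(H[t]\cup(F_t\setminus R^*))=\kappa(H[t])-|F_t\setminus R^*|$. Therefore
\[
 \int_0^{t_h}\Ex[\xi_t]\,dt=f(E)-f^*-y(U)+y(R^*\setminus Z)
 \leq f(X)-f^*-\lambda c(X\setminus Z)+\lambda c(R^*\setminus Z)=\Gamma,
\]
as claimed. \qed
\end{proof}

For each open instance, fix a pair $u,v$ that attains the maximum in \eqref{eq:W}, and call it the \emph{critical pair}.

\begin{lemma}\label{lem:list}
Given an open instance with critical pair $u,v$, we can efficiently compute a list $\List$ of $O(m^2n^{46})$ subsets of $E$ with the following property. If the instance is bad and $d_{R^*}(u,v)=d_E(u,v)$, then some $C\in\List$ satisfies
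\[ C\subseteq R^*\qquad\text{and}\qquad d_C(u,v)\geq d_X(u,v)+W/2. \]
\end{lemma}
\begin{proof}
Enumerate all $i<h$, all sets $F$ in the support of the $i$th distribution of Lemma~\ref{lem:dual}, all sets $K$ of at most $15$ new edges on $V$, and all $A\subseteq F$ with $|A|\leq 16$. For each choice, let $S$ be the component of $u$ in $H[t_i]\cup(F\setminus A)\cup K$. Add to $\List$ the set $C$ of edges of $E[t_i]$ with exactly one end in $S$. Since $h\leq m$ and $|F|<n$, the list has the stated size.

Now assume that the instance is bad and that $d_{R^*}(u,v)=d_E(u,v)$. The interval $[d_X(u,v)+W/2,\,d_E(u,v))$ has length $W/2$, and $\Gamma<8W$. By Lemma~\ref{lem:dual}, there are a time $t$ in this interval and an outcome $F$ of $F_t$ for which $\xi_t\leq 15$. We can therefore choose a set $K$ of at most $15$ new edges such that
\[ J_0=H[t]\cup(F\setminus R^*)\cup K \]
has the same components as $E[t]\setminus R^*$. As $t<d_{R^*}(u,v)$, the vertices $u$ and $v$ are not connected in $J_0$.

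Let $J=H[t]\cup F\cup K$, and choose an inclusion-wise minimal set $A\subseteq F\cap R^*$ such that $u$ and $v$ are not connected in $J\setminus A$. By minimality, each edge of $A$ joins the component of $u$ in $J\setminus A$ to that of $v$. Hence $\kappa(J\setminus A)\leq\kappa(J)+1\leq\kappa(H[t]\cup F)+1$. On the other hand, $F$ is a forest after $H[t]$ is contracted, so
\[ \kappa(J\setminus A)\geq\kappa\bigl(H[t]\cup(F\setminus A)\bigr)-|K|\geq\kappa(H[t]\cup F)+|A|-15. \]
It follows that $|A|\leq 16$. Thus $F$, $K$ and $A$ are enumerated, for the index $i$ with $t_i\leq t<t_{i+1}$.

The resulting set $S$ contains $u$ but not $v$. Since $J_0\subseteq J\setminus A$, it is a union of components of $E[t]\setminus R^*$, which shows that $C\subseteq R^*$. No edge of $(E[t]\setminus C)\cup H[t]$ leaves $S$, and so $d_C(u,v)>t$. \qed
\end{proof}

\subsection{The search}

The algorithm explores a tree of instances. Its root is $(\emptyset,H_0)$, where $H_0$ is any spanning tree on $V$ made of links of weight $t_h$. The root is valid because $G-R^*$ is connected. Discarded and settled instances are leaves. An open instance $(Z,H)$ with critical pair $u,v$ has children of two kinds.
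\begin{description}
\item[Link step.] Since $W>0$, we have $d_E(u,v)=t_i$ for some $i\geq 1$. One child is obtained by adding to $H$ a link $uv$ of weight $t_{i-1}$.
\item[Cut step.] For each $C\in\List$, the instance $(Z\cup C,H)$ is a child.
\end{description}
We visit all instances that can be reached from the root with at most $480$ cut steps. We collect their candidates, add a minimum cut of $G$ if it is feasible, and return the best of these sets.

A link step lowers $d_E(u,v)$ for one pair, and no step raises it for any pair. Hence a path has at most $hn^2$ link steps. A visited instance is determined by its depth, the positions of its at most $480$ cut steps, and the list entry used in each of them. The number of visited instances and their sizes are therefore polynomial, and so is the running time.

For the analysis, we follow one path of valid instances from the root, ignoring for now the limit on cut steps. The path ends when it reaches a settled or a good instance. At a bad instance, there are two cases. If $d_{R^*}(u,v)<d_E(u,v)$, then by \eqref{eq:valid} the link step leads to a valid instance, and we take it. Otherwise $d_{R^*}(u,v)=d_E(u,v)$, and we take the cut step for the set $C\subseteq R^*$ of Lemma~\ref{lem:list}. This also leads to a valid instance. In the second case we call the bad instance \emph{cutting}.

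\begin{lemma}\label{lem:progress}
At a cutting instance, $f(Z\cup C)-f(Z)\geq W/2$ and $c(Z\cup C)-c(Z)\geq W/(2\lambda)$.
\end{lemma}
\begin{proof}
For both $R=Z$ and $R=X$, we have $d_R(u,v)\leq d_X(u,v)$ and $d_{R\cup C}(u,v)\geq d_X(u,v)+W/2$. Lemma~\ref{lem:meet} gives $f(R\cup C)-f(R)\geq W/2$. The choice $R=Z$ proves the first claim. The choice $R=X$ and the optimality of $X$ give $W/2\leq\lambda c(C\setminus X)\leq\lambda c(C\setminus Z)$. \qed
\end{proof}

Number the cutting instances $1,2,\dots$ in the order in which they occur on the path. We write $Z_i$, $X_i$, $\lambda_i$, $W_i$, $\Gamma_i$, $f_i$ and $d^i$ for the data of the $i$th one. Inequalities between meeting times are understood to hold for every pair of vertices. For $i<j$, instance $j$ has all the links of instance $i$. Thus $f_j\leq f_i$, and
\begin{equation}\label{eq:mono}
 d^j_E\leq d^i_E\leq d^i_{X_i}+W_i.
\end{equation}

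We bound the number of cutting instances by showing that a later one is never much larger than an earlier one. The progress made in the earlier steps then soon contradicts Lemma~\ref{lem:bad}.

\begin{lemma}\label{lem:countP}
In the profit problem, there are at most $144$ cutting instances.
\end{lemma}
\begin{proof}
Let $i<j$. Lemma~\ref{lem:meet} and \eqref{eq:badP} give $d^i_{X_i}\leq d^i_\emptyset+8W_i$, and \eqref{eq:valid} gives $d^i_\emptyset=d^j_\emptyset\leq d^j_{X_j}$. With \eqref{eq:mono} we get $d^j_E\leq d^j_{X_j}+9W_i$, that is, $W_j\leq 9W_i$. The forced sets along the path are subsets of $R^*$, so by \eqref{eq:valid} their values do not depend on the links. Using \eqref{eq:badP} and Lemma~\ref{lem:progress}, we obtain
\[ 8W_j>f_j(X_j)-\mst(G)\geq p(Z_j)\geq\sum_{i<j}\frac{W_i}{2}\geq\frac{(j-1)W_j}{18}. \]
Hence $j\leq 144$. \qed
\end{proof}

In the budget problem, progress is measured in cost, and so we must also control the multiplier.

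\begin{lemma}\label{lem:countB}
In the budget problem, there are at most $480$ cutting instances.
\end{lemma}
\begin{proof}
Put $s_i=W_i/\lambda_i$. By \eqref{eq:badB},
\begin{equation}\label{eq:slack}
 c(X_i)+\Gamma_i/\lambda_i<8s_i.
\end{equation}
By Lemma~\ref{lem:progress}, the $i$th cut step adds edges of $R^*$ of cost at least $s_i/2>0$ to the forced set. In particular $c^*>0$ if there is a cutting instance. Call $i$ \emph{large} if $s_i\geq c^*/32$, and \emph{small} otherwise. There are at most $64$ large indices. For a small index, the left-hand side of \eqref{eq:slack} is less than $c^*/4$.

Let $i<j$ both be small. We first claim that $\lambda_j\geq\lambda_i/2$. Since $X_j\supseteq Z_i$ and $f_j\leq f_i$, the optimality of $X_i$ gives
\[ f_j(X_j)-\lambda_ic(X_j)\leq f_i(X_i)-\lambda_ic(X_i)=f^*-\lambda_ic^*+\Gamma_i. \]
Together with \eqref{eq:gap} for instance $j$, this yields
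\[
 \lambda_jc^*\geq f^*-f_j(X_j)\geq\lambda_i\bigl(c^*-c(X_j)-\Gamma_i/\lambda_i\bigr)\geq\lambda_ic^*/2,
\]
which proves the claim.

Next we claim that $s_j\leq 26s_i$. We compare the two instances through the set $N=X_i\cap R^*$, which contains $Z_i$. Let $\phi=f_i-\lambda_ic$. Supermodularity and the optimality of $X_i$ give
\[ \phi(N)\geq\phi(X_i)+\phi(R^*)-\phi(X_i\cup R^*)\geq\phi(R^*)=\phi(X_i)-\Gamma_i. \]
Hence $f_i(X_i)-f_i(N)\leq\lambda_ic(X_i)+\Gamma_i\leq 8W_i$ by \eqref{eq:slack}, and Lemma~\ref{lem:meet} gives
\[ d^i_{X_i}\leq d^i_N+8W_i. \]
As $N\subseteq R^*$, we have $d^i_N=d^j_N$. Moreover, the optimality of $X_j$ and \eqref{eq:slack} show that $f_j(X_j\cup N)-f_j(X_j)\leq\lambda_jc(N)\leq 8\lambda_js_i$. A second application of Lemma~\ref{lem:meet} gives
\[ d^j_N\leq d^j_{X_j\cup N}\leq d^j_{X_j}+8\lambda_js_i. \]
Combining these bounds with \eqref{eq:mono}, we find that $W_j\leq 9W_i+8\lambda_js_i$. Dividing by $\lambda_j\geq\lambda_i/2$ proves the second claim.

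Finally, suppose that a small index $j$ is preceded by $q$ small indices. Each of them has added cost at least $s_j/52$ to the forced set, and so
\[ 8s_j>c(X_j)\geq c(Z_j)\geq qs_j/52. \]
Thus $q<416$. There are at most $416$ small indices, and at most $480$ indices altogether. \qed
\end{proof}

By Lemmas~\ref{lem:countP} and~\ref{lem:countB}, our path has at most $480$ cut steps. It also has at most $hn^2$ link steps, and so it ends, at a valid instance that is settled or good. The algorithm visits this instance, and its candidate is a $2$-approximation. Since all candidates are feasible, Theorem~\ref{thm:main} follows.

\section{Discussion}

We have shown that the budget and profit versions of spanning tree interdiction can both be approximated within a factor of $2$, which is the best constant possible under SSEH. The factor arises in a single place: an edge has two ends, and so may be charged twice in Lemma~\ref{lem:structure}. All other losses are proportional to the delay, and the search removes them.

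The main drawback is the running time. Lemma~\ref{lem:round} needs no enumeration, but the search makes up to $480$ choices from lists of size $O(m^2n^{46})$. We have not tried to optimize these constants. It would be interesting to know whether the ratio $2$ can be reached with a polynomial of small degree, as it can for minimum $k$-cut. Another question is whether the matching lower bounds can be based on $\mathrm{P}\neq\mathrm{NP}$ alone.

\end{document}
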